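\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Lifetime of a Bose--Einstein condensate in a Schwarzschild--de Sitter spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Thomas--Fermi cloud of a self--interacting scalar field in a Schwarzschild--de Sitter background is metastable under the full nonlinear Klein--Gordon evolution, and we bound its lifetime. The proof rests on an exact balance law and needs neither a small amplitude nor a modified potential. In the semiclassical regime, a spherical cloud resists absorption by a small black hole for a time that scales as $\sigma^{-1}(\sigma M)^{-5}$, where $\sigma$ and $M$ are the masses of the boson and of the black hole. A rotating axisymmetric cloud survives for an exponentially long time. When tunneling towards the cosmological horizon dominates, we prove matching upper and lower bounds, which determine the exponent of the lifetime. For spherical clouds this exponent vanishes at a critical number of particles, which we obtain in closed form.
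\end{abstract}

\maketitle

\section{Introduction}

Light scalar fields are among the most studied candidates for dark matter \cite{Hu}. Their occupation numbers would be very large, which suggests describing a halo as a Bose--Einstein condensate \cite{Harko}. Since most large galaxies contain a central black hole, one needs to know how long such a condensate can survive around it.

For a free field the answer is well understood. A field of mass $\sigma$ around a Schwarzschild black hole of mass $M$ has quasi--bound states, which can last for cosmological times \cite{Barranco}. For small $\alpha=\sigma M$ the lowest one decays at a rate of order $\sigma\alpha^5$ \cite{Detweiler}, as was recently proved in \cite{Pachon}. Long--lived linear quasimodes of large angular momentum were constructed in \cite{SRVM}.

A condensate, however, is shaped by its self--interaction. Following \cite{NOS}, Castellanos, Escamilla-Rivera, L\"ammerzahl and Mac\'{\i}as \cite{CELM} interpreted the Schwarzschild--de Sitter geometry as a trap. They computed the Thomas--Fermi density of a spherical cloud, and proposed a critical number of particles containing an undetermined coefficient. The cloud was assumed to be stationary, although the trap is open towards both horizons.

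Later work treated this leakage numerically or approximately. In \cite{CDLMP} the potential was modified to switch off tunneling, and a lifetime was estimated from the residual flux. Numerical evolutions were presented in \cite{Aguilar}, steady accretion was studied in \cite{Brax}, and toroidal condensates in the Kerr spacetime were computed in \cite{Guo}. Both \cite{CDLMP} and \cite{Guo} point out that the rigorous justification of the Thomas--Fermi approximation, known for confining traps \cite{LSY}, does not cover these potentials. For laboratory traps of finite depth, lifetimes have been obtained by variational, WKB and complex scaling methods \cite{Carr,Schlagheck}. The rigorous exponential times of \cite{Bambusi} concern a weak nonlinearity in a confining potential. We know of no earlier proof of a lifetime bound for a Thomas--Fermi cloud around a black hole.

In this work we give such bounds, both for the spherical cloud of \cite{CELM} and for rotating clouds. We show that every solution of the same symmetry which starts close to the Thomas--Fermi state in energy keeps that density up to an explicit time, Eq.\,(\ref{rate}). When the cosmological barrier is the weaker one, we also show that the cloud does lose its profile on the same exponential time scale, Eq.\,(\ref{sharp}). This leads to a critical number of particles with no free coefficient, Eq.\,(\ref{Ncr}).

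The usual stability argument, based on the energy and the charge \cite{GSS}, fails here because particles can lower their energy by approaching a horizon. We repair it by adding a multiplier of Morawetz type \cite{Morawetz,Blue}, whose weight is built from the amplitude of an outgoing wave, and by switching off the charge with the same weight. The amplitude equation is due to Milne \cite{Milne} and its uniform approximation to Langer \cite{Langer}. Derivatives twisted by a solution of a Riccati equation are also familiar from linear scattering theory \cite{MU}. What we add is their combination into a functional that controls large solutions of the nonlinear equation.

\section{Induced trapping potential and a balance law}

We set $G=c=\hbar=1$ and consider a classical test field obeying $\Box\Phi=(\sigma^2+\lambda|\Phi|^2)\Phi$, with $\lambda>0$, in the static region of the metric
\begin{equation}
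ds^2=-F\,dt^2+\frac{dr^2}{F}+r^2d\Omega^2,\qquad F=1-\frac{2M}{r}-H^2r^2,\qquad H^2=\frac{\Lambda}{3}<\frac{1}{27M^2}.
\end{equation}
A prime denotes the derivative with respect to the tortoise coordinate $x=\int dr/F$. The subscripts $t,r,\theta$ denote partial derivatives. For $u=\sqrt\lambda\,r\Phi$ the field equation reads
\begin{equation}
u_{tt}-u''+V_{\rm eff}\,u-g\,\Delta_{S^2}u+g|u|^2u=0,\qquad V_{\rm eff}=F\Big(\sigma^2+\frac{F_r}{r}\Big),\qquad g=\frac{F}{r^2}. \label{KG}
\end{equation}
Notice that $g_r=-2(r-3M)/r^4$ changes sign at the photon sphere.

We take $u$ to be either spherically symmetric ($m=0$) or proportional to $e^{im\varphi}$. Both properties are preserved in time. The data are smooth and compactly supported. Since the nonlinearity is repulsive and subcritical, the solution is global and smooth \cite{Jorgens,Nicolas}, and it has compact support in $x$ at each time. Integrals without an explicit measure are taken with $dx\,d\Omega$. With
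\begin{equation}
W=V_{\rm eff}+m^2g,\qquad {\cal A}=|u_\theta|^2+m^2\cot^2\theta\,|u|^2,
\end{equation}
the conserved energy and charge are
\begin{equation}
E=\int\Big(|u_t|^2+|u'|^2+W|u|^2+g{\cal A}+\tfrac12g|u|^4\Big),\qquad Q=-2\int\im(\bar uu_t),
\end{equation}
and $Q/\lambda$ is the number of particles.

As distance scale we choose the static radius $r_s=(M/H^2)^{1/3}$, and we introduce the semiclassical parameter $n=\sigma\sqrt{Mr_s}$. In units $r_s=1$ we have $M=H^2$, $n=\sigma H$ and $\alpha=nH$, and the Bohr radius is $a=1/(\sigma\alpha)=n^{-2}$. We write $m^2=n^2J$, and we parametrize the frequency of the cloud by $\omega^2=\sigma^2+n^2\mu$, with $\omega>0$. Then
\begin{equation}
W-\omega^2=n^2\,(p-\mu)+\frac{FF_r}{r},\qquad p(r)=-\frac2r-r^2+Jg, \label{pot}
\end{equation}
where $F_r\ge0$ for $r\le1$. We study two families of clouds, both with $n$ large.

\emph{Spherical clouds.} Here $J=0$, the value $\mu<-3$ is fixed, and $\alpha$ is small. The function $p-\mu$ has two zeros $r_3<1<r_4$, and we put $r_2=a$.

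\emph{Rotating clouds.} Here $H$, $J>0$ and $\mu$ are fixed. We assume that $p-\mu$ has four zeros $r_1<r_2<r_3<r_4$ between the horizons, and that $r_1<3M$. The polynomial $r^4p_r/2=-r^5+r^2-J(r-3M)$ has at most three positive roots. Hence these four zeros are simple, $p_r\neq0$ outside $(r_1,r_4)$, and $3M<r_2<r_3<1$. The assumption holds, for example, if $J<3\cdot4^{-4/3}$, $H$ is small and $\mu$ is slightly below the outer maximum of $p$.

In both cases the cloud lies in the shell ${\cal C}=\{r_2\le r\le r_3\}$. The barriers are measured by the actions
\begin{equation}
S_\Lambda=\int_{r_3}^{r_4}\sqrt{p-\mu}\;\frac{dr}{F},\qquad S_M=\int_{r_1}^{3M}\sqrt{p-\mu}\;\frac{dr}{F}, \label{actions}
\end{equation}
the second being defined for rotating clouds only. From now on $c$ and $C$ denote positive constants which depend only on the parameters held fixed, and $f_1\asymp f_2$ means $cf_2\le f_1\le Cf_2$. In particular $n/\omega\asymp H$.

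Let us now derive the balance law. Put $j=\im(\bar uu')$. After integration over the sphere, Eq.\,(\ref{KG}) gives
\begin{align}
\partial_t\im(\bar uu_t)&=j',\nonumber\\
2\,\partial_t\re(\bar u_tu')&=\Big(|u_t|^2+|u'|^2-W|u|^2-g{\cal A}-\tfrac12g|u|^4\Big)'+W'|u|^2+g'{\cal A}+\tfrac12g'|u|^4,\label{local}\\
\partial_t\re(\bar uu_t)&=|u_t|^2-|u'|^2-W|u|^2-g{\cal A}-g|u|^4+\tfrac12(|u|^2)''.\nonumber
\end{align}
For a smooth real weight $\beta(x)$ we define
\begin{equation}
K=E+\int\Big[2\omega(1-\beta^2)\im(\bar uu_t)+2\beta\re(\bar u_tu')+\beta'\re(\bar uu_t)\Big].
\end{equation}
This equals $E-\omega Q$ if $\beta$ vanishes on the support of the field. In terms of
\begin{equation}
P=u'-i\omega\beta u,\qquad R=u_t+i\omega u+\beta P+\tfrac12\beta'u,
\end{equation}
completing the squares and integrating the term $\frac12\beta\beta'(|u|^2)'$ by parts gives
\begin{equation}
K=\int\Big[|R|^2+(1-\beta^2)|P|^2+(W-\omega^2+Y)|u|^2+g{\cal A}+\tfrac12g|u|^4\Big], \label{K}
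\end{equation}
where $Y=\omega^2\beta^2+\frac14\beta'^2+\frac12\beta\beta''$. On the other hand, Eqs.\,(\ref{local}) and the relation $|P|^2=|u'|^2-2\omega\beta j+\omega^2\beta^2|u|^2$ give
\begin{equation}
\frac{dK}{dt}=\int\Big[-2\beta'|P|^2+Z|u|^2+\beta g'{\cal A}-\tfrac12(\beta'g-\beta g')|u|^4\Big], \label{dK}
\end{equation}
where $Z=2\omega^2\beta^2\beta'+\beta W'+\frac12\beta'''$.

A single function controls the signs in both expressions. Wherever $\beta\ne0$, let
\begin{equation}
s=\frac{\beta'}{2\beta},\qquad B=P+su,\qquad U=W-\omega^2(1-\beta^2)-s^2+s'. \label{U}
\end{equation}
Using $\beta''=(2s'+4s^2)\beta$ and $\beta'''=(2s''+12ss'+8s^3)\beta$ we find
\[
W-\omega^2+Y=U+s^2-s'+\beta^2(3s^2+s'),\qquad Z=\beta\,(U'+8ss'+4s^3).
\]
Since $|B|^2=|P|^2+s(|u|^2)'+s^2|u|^2$, it follows that
\begin{align}
(1-\beta^2)|P|^2+(W-\omega^2+Y)|u|^2&=(1-\beta^2)|B|^2+U|u|^2-\big[(1-\beta^2)s|u|^2\big]',\label{sq1}\\
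2\beta'|P|^2-Z|u|^2&=2\beta'|B|^2-\beta U'|u|^2-\big[2\beta's|u|^2\big]'.\label{sq2}
\end{align}
These identities are exact and hold for any amplitude of the field.

\section{Thomas--Fermi approximation and the energy of the cloud}

Let $\Theta=W+m^2g\cot^2\theta-\omega^2$. The Thomas--Fermi value of $|u|^2$ is $\rho=\max(-\Theta,0)/g$ in ${\cal C}$, and $\rho=0$ elsewhere. Equivalently, in ${\cal C}$ the value of $|\Phi|^2$ is
\begin{equation}
\rho_{\rm TF}=\frac{\rho}{\lambda r^2}=\frac1\lambda\max\Big(\frac{\omega^2-V_{\rm eff}}{F}-\frac{m^2}{r^2\sin^2\theta},\,0\Big).
\end{equation}
For $m=0$ this is the density of \cite{CELM}, with the core $r<a$ removed. For $m\ne0$ the cloud is a torus, analogous to the fluid tori of \cite{Stuchlik}. Its number of particles is $N_{\rm TF}=(2\omega/\lambda)\int\rho$. From Eq.\,(\ref{pot}),
\begin{equation}
\int\rho\asymp n^2,\qquad {\cal G}\equiv\frac12\int g\rho^2\asymp n^4.
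\end{equation}
We measure the error of the approximation over the whole static region by
\begin{equation}
X(t)=\int g\,(|u|^2-\rho)^2,\qquad \Delta(t)=\frac{X}{2{\cal G}}=\frac{\int(|\Phi|^2-\rho_{\rm TF})^2\,r^2dr\,d\Omega}{\int\rho_{\rm TF}^2\,r^2dr\,d\Omega}.
\end{equation}

In ${\cal C}$ we have
\begin{equation}
\Theta|u|^2+\tfrac12g|u|^4=\tfrac12g(|u|^2-\rho)^2+\max(\Theta,0)|u|^2-\tfrac12g\rho^2. \label{TFsq}
\end{equation}
Therefore, data supported in ${\cal C}$ satisfy
\begin{equation}
E-\omega Q+{\cal G}=\int\Big(|u_t+i\omega u|^2+|u'|^2+g|u_\theta|^2+\max(\Theta,0)|u|^2\Big)+\frac X2. \label{excess}
\end{equation}
We call such data \emph{$\delta$--prepared} if this excess is at most $\delta\,{\cal G}$, and we always take $n^{-2}\ln n\le\delta\le1$. Our constants will not depend on $\delta$ or on the data. Prepared data have $\Delta(0)\le\delta$, and we define the \emph{lifetime} of the cloud as
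\begin{equation}
\tau=\inf\{t\ge0:\ \Delta(t)>10\,\delta\}.
\end{equation}

Prepared data exist as soon as $\delta\ge Cn^{-2}\ln n$. Indeed, take $u=\sqrt\rho\,e^{im\varphi}$, cut off smoothly in a layer of width $n^{-2}$ along the boundary of its support, and $u_t=-i\omega u$. At coordinate distance $y$ from that boundary we have $\rho\ge cn^2y$ and $|\nabla\rho|\le Cn^2$, so that $|\nabla\sqrt\rho|^2\le Cn^2/y$. The interior then contributes at most $Cn^2\ln n$ to Eq.\,(\ref{excess}). In the layer $\rho\le C$ and the integrands are at most $Cn^4$, which adds $Cn^2$. For fixed $\delta$, the class also contains arbitrary excitations in ${\cal C}$ which carry a fixed fraction of ${\cal G}$.

We now divide space into an inner region $I=\{r_-<r<r_+\}$, which contains ${\cal C}$, and its complement $O$. We take $r_+\le1$. For rotating clouds we take $r_1<r_-<3M$. For spherical clouds we take $2r_h\le r_-<a$, where $r_h$ is the radius of the black hole horizon. A weight $\beta$ will be called \emph{admissible} if:
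\begin{enumerate}
\item[(i)] $|\beta|<1$ and $\beta'\ge0$ everywhere;
\item[(ii)] in $I$ it vanishes except in two \emph{collars} adjacent to $r_\pm$ and disjoint from ${\cal C}$, the inner collar lying in $r<3M$ for rotating clouds;
\item[(iii)] in $O$ it does not vanish, $U\ge0$ and $\beta U'\le0$.
\end{enumerate}

For such a weight we use Eq.\,(\ref{sq1}) in $O$ and Eq.\,(\ref{TFsq}) in ${\cal C}$. The boundary terms are nonnegative because $s(r_-)\le0\le s(r_+)$. In the rest of $I$, Eq.\,(\ref{pot}) gives $\Theta\ge0$, except in the core $r_-<r<a$ of a spherical cloud. There $\Theta\ge-2n^2/r$ and $F\ge1/3$, so that $\Theta|u|^2+\frac14g|u|^4\ge-4n^4/F$, and the integral of this bound is at least $-Cn^2$. Consequently
\begin{equation}
K+{\cal G}\ \ge\ {\cal E}+\int_{\rm collars}Y|u|^2-Cn^2, \label{coer0}
\end{equation}
where ${\cal E}$ is the following sum of nonnegative terms:
\begin{equation}
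{\cal E}=\int|R|^2+\int_I(1-\beta^2)|P|^2+\int_O(1-\beta^2)|B|^2+\sum_\pm\oint_{r_\pm}(1-\beta^2)|s|\,|u|^2d\Omega+\frac X4. \label{calE}
\end{equation}
Similarly, (i) and (ii) give $\beta g'{\cal A}\le0$, and Eqs.\,(\ref{dK}) and (\ref{sq2}) yield
\begin{equation}
\frac{dK}{dt}\ \le\ -2\int_O\beta'|B|^2-\frac12\int(\beta'g-\beta g')|u|^4+\int_{\rm collars}Z|u|^2. \label{mono}
\end{equation}
Wherever $\beta g'\le0$, the self--interaction can only decrease $K$. It remains to construct admissible weights which are as small as possible in the collars.

\section{Semiclassical regime and lifetime of the cloud}

\subsection{The tunneling barriers}

Consider first the cosmological side, for either family. Fix a small $d>0$, take $r_+=r_3+2d$, and let the collar be $[r_3+d,r_+]$. Put
\begin{equation}
f=p-\mu-\eta g.
\end{equation}
We fix $\eta>0$ so small that, for $r\ge r_3+d$, the function $f$ has a single zero $x_0$, located near $r_4$, and $f_r<0$ from there to the horizon. The shift by $\eta g$ will make $U$ monotone.

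Let $\xi(x)$ be the Langer variable, i.e., the smooth solution of $\xi\xi'^2=f$ with $\xi(x_0)=0$ and $\xi'<0$. The Airy modulus ${\cal M}=({\rm Ai}^2+{\rm Bi}^2)^{1/2}$ satisfies \cite{DLMF}
\begin{equation}
{\cal M}_{zz}=z{\cal M}+\frac{1}{\pi^2{\cal M}^3},\qquad {\cal M}^2(z)=\pi^{-3/2}\int_0^\infty e^{zy-y^3/12}\,\frac{dy}{\sqrt y}. \label{Airy}
\end{equation}
Thus ${\cal M}_z>0$. Moreover, ${\cal M}^2=\pi^{-1}|z|^{-1/2}[1+O(|z|^{-3})]$ as $z\to-\infty$, and ${\cal M}^2\sim\pi^{-1}z^{-1/2}\exp(\frac43z^{3/2})$ as $z\to+\infty$. Both expansions may be differentiated. In particular $(\ln{\cal M}^2)_z\ge c/[1+\max(-z,0)]$.

We use one weight for $\xi\ge-\xi_0$ and another for $\xi\le-\xi_0/2$, where $\xi_0$ is a small constant. They are, respectively,
\begin{equation}
\beta_1=\frac{n^{2/3}|\xi'|}{\pi\omega\,{\cal M}^2(n^{2/3}\xi)},\qquad \beta_2=\frac n\omega\sqrt{-f}.
\end{equation}
The first is increasing if $\xi_0$ is small and $n$ is large, because the last term dominates in
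\[
\beta_1'/\beta_1=\xi''/\xi'+n^{2/3}|\xi'|\,(\ln{\cal M}^2)_z .
\]
The second increases to $1$, because $-f=H^{-2}+\mu=\omega^2/n^2$ at the horizon. In the overlap $\beta_1/\beta_2-1$ and its first three derivatives are $O(n^{-2})$, while $\beta_2'/\beta_2\ge c$. Joining the two with a fixed partition of unity therefore gives an increasing weight with $0<\beta<1$.

Next we write $U=\eta n^2g+FF_r/r+U_1$ and evaluate $U_1$ from Eq.\,(\ref{U}). For $\beta_1$, the differential equation in (\ref{Airy}) gives $U_1=\xi'''/(2\xi')-\frac34(\xi''/\xi')^2$. For $\beta_2$ we get $U_1=s'-s^2$ with $s=Ff_r/(4f)$. Neither expression contains $n$. In the overlap $U_1$ differs from the second one by a term which is bounded together with its derivative. Hence
\begin{equation}
\big|\partial_r(U-\eta n^2g)\big|\le Cr^{-3}.
\end{equation}
For spherical clouds this bound is uniform as $H\to0$. On bounded intervals this follows from the smooth dependence on $H^2$. On the range of $\beta_2$ it follows from $-f\asymp r^2$, $|\partial_r^kf|\le Cr^{2-k}$ and $|\partial_r^kF|\le Cr^{-k}$, which hold up to the horizon.

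Since $g_r\le-cr^{-3}$, we conclude that $U$ is decreasing for large $n$. It vanishes at the horizon, so it is positive, and (iii) holds. Finally, we multiply $\beta$ by a fixed monotone cutoff which rises from $0$ to $1$ across the collar.

Before this cutoff, and at a fixed distance from $x_0$ inside the barrier,
\begin{equation}
\beta(x)\asymp H\exp\Big(-2n\int_x^{x_0}\sqrt f\,dx\Big), \label{size}
\end{equation}
and each of the first three derivatives costs at most a factor $Cn$. In the collar, therefore, $Y$ is exponentially small and $|Z|\le Cn^3\beta(r_+)$. Also $\int_{\rm collar}|u|^2\le C\sqrt X$, because $\rho=0$ there. At $r_+$ the integral in Eq.\,(\ref{size}) tends to $S_\Lambda$ as $d,\eta\to0$. Thus, given $\varepsilon>0$, we can fix $d$ and $\eta$ so that for large $n$
\begin{equation}
\int_{\rm collar}|Y||u|^2\le e^{-cn}\sqrt{\cal E},\qquad \int_{\rm collar}|Z||u|^2\le He^{-2n(S_\Lambda-\varepsilon)}\sqrt{\cal E}. \label{outer}
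\end{equation}

For rotating clouds the mirror image of this construction, with $\beta<0$, applies on the black hole side. We take $r_-=3M-2d$ and the collar $[r_-,3M-d]$. Then $g_r\ge c$ wherever $\beta<0$, so that $U$ increases from zero at the horizon. The estimates (\ref{outer}) hold with $S_M$ in place of $S_\Lambda$.

\subsection{The black hole side of a spherical cloud}

A spherical cloud has no thick inner barrier, so here we use the exact ingoing wave. Until Eq.\,(\ref{inner}) we measure lengths in units of $a$. This divides $K$ and ${\cal E}$ by $n^2$ and multiplies $t$ by $n^2$. In these units
\[
M=\alpha^2,\qquad\sigma=\alpha^{-1},\qquad H^2=\alpha^2n^{-6},\qquad\omega^2=\alpha^{-2}+\mu n^{-2},\qquad r_h=2\alpha^2[1+O(\alpha^2)].
\]
With $q=r_h/r$ we have $F=(1-q)[1+O(\alpha^2)]$ for $r\le1$.

Let $\psi$ be the Frobenius solution of $\psi''=(W-\omega^2)\psi$ for which $e^{i\omega x}\psi$ is analytic in $r$ and equals $1$ at $r_h$. It has no zeros, since $\im(\bar\psi\psi')=-\omega$. We choose $\beta=-|\psi|^{-2}$, so that $\psi'/\psi=-s+i\omega\beta$. The Riccati equation for $\psi'/\psi$ then gives $U=0$, and $B=\psi\,(u/\psi)'$.

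To estimate $\beta$, write $|\psi|=e^h/q$. Then $s=-F(1/r+h_r)$, and the equation $U=0$ becomes
\begin{equation}
\frac{1}{r^2}\partial_r(r^2Fh_r)=\Big[\sigma^2-\omega^2\,\frac{1-q^4}{F}\Big]-\omega^2q^4\,\frac{1-e^{-4h}}{F}-Fh_r^2. \label{h}
\end{equation}
At the horizon $h=0$, and Eq.\,(\ref{h}) gives $h_r=-6+O(\alpha^2)$. The square bracket is $O(1/r)$, because $\omega^2q=O(1/r)$.

Suppose that $|h_r|\le A$ on $[r_h,r]$, where $A\ge10$ and $r\le A^{-2}$. Then $|h|\le Ar(1-q)$. The second term on the right of Eq.\,(\ref{h}) is therefore $O(A\alpha^2/r)$, and the third is at most $1/r$ in modulus. Integrating, and using $\int_{r_h}^rr\,dr\le2r^2F$, we obtain $|h_r|\le C_0(1+A\alpha^2)$ with $C_0$ independent of $A$. For $A=\max(10,4C_0)$ and small $\alpha$ this improves the assumption. By continuity, $|h_r|\le A$ on the whole interval $r_h\le r\le A^{-2}$. There
\begin{equation}
|\beta|\asymp\frac{\alpha^4}{r^2},\qquad -s\asymp\frac Fr,\qquad \beta'\asymp\frac{\alpha^4F}{r^3},\qquad \beta'g-\beta g'=|\beta|\,g\,(F_r+2Fh_r). \label{near}
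\end{equation}
In particular $\beta$ increases from $-1$.

Given $D\ge1$, we take $r_-=c_1D^{-1/2}$, with a small constant $c_1$ to be fixed below. We cut $\beta$ off monotonically in the collar $[r_-,2r_-]$, using a fixed function of $r/r_-$. We assume that $\alpha^4D$ is small, depending on $c_1$, so that $r_-\gg r_h$. The weight is then admissible.

Let $v=e^{-h}|u|/r$. We have $|B|\ge re^hF|v_r|$ and $|P|\ge\big||u|'\big|$. For $r\ge2r_h$ both $F$ and $1-\beta^2$ exceed $1/3$. Thus Eq.\,(\ref{calE}) gives
\begin{equation}
\int_{2r_h}^{r_-}r^2v_r^2\,dr+r_-v(r_-)^2+\int_{r_-}^{2r_-}(\partial_r|u|)^2dr\le C{\cal E}. \label{H1}
\end{equation}
It follows that $|u|^2\le Cr_-{\cal E}$ in the collar. There $W-\omega^2$ and $\omega^2\beta^2$ are $O(r^{-2})$, and their derivatives are $O(r^{-3})$. Before the cutoff, the equation $U=0$ then gives $s'=O(r^{-2})$ and $s''=O(r^{-3})$. Hence $|\beta^{(k)}|\le C\alpha^4r_-^{-2-k}$ for $k\le3$, also after the cutoff, and
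\begin{equation}
\int_{\rm collar}Y|u|^2\ge-C\alpha^8r_-^{-4}{\cal E}\ge-\tfrac14{\cal E},\qquad \int_{\rm collar}|Z||u|^2\le C\alpha^4r_-^{-3}{\cal E}. \label{collarS}
\end{equation}

The quartic term in Eq.\,(\ref{mono}) may now have the wrong sign, because $\beta<0$ beyond the photon sphere. By Eq.\,(\ref{near}), the coefficient $\beta'g-\beta g'$ is positive for $r\le2r_h$, where $F_r\ge c\alpha^{-2}$. Elsewhere it is at least $-2A|\beta|gF$, since the cutoff only adds a nonnegative term. The contribution to $dK/dt$ is therefore at most $C\alpha^4\int_{2r_h}^{2r_-}v^4dr$. We estimate it with Hardy's inequality,
\[
\int_{2r_h}^{r_-}v^2dr\le2r_-v(r_-)^2+4\int_{2r_h}^{r_-}r^2v_r^2\,dr,
\]
and with the Cauchy--Schwarz inequality. Together with Eq.\,(\ref{H1}) they give
\[
\int_{2r_h}^{2r_-}v^2dr\le C{\cal E},\qquad \sup_{[2r_h,2r_-]}v^2\le\frac{C{\cal E}}{r_-}+r_-^2L,\qquad L\equiv\int_{2r_h}^{r_-}\frac{v_r^2}{r}\,dr.
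\]
Meanwhile, the first term of Eq.\,(\ref{mono}) is at most $-c\alpha^4L$. The total contribution of the black hole side to $dK/dt$ is thus bounded by
\[
\alpha^4\Big[\big(Cr_-^2{\cal E}-c\big)L+Cr_-^{-1}{\cal E}^2+Cr_-^{-3}{\cal E}\Big],
\]
with constants independent of $r_-$. We fix $c_1$ so that the coefficient of $L$ is negative whenever ${\cal E}\le D$. The remainder is then at most $C\alpha^4D^{5/2}$. Returning to units $r_s=1$, where $n^2=\sigma\alpha$, we have shown that
\begin{equation}
\frac{dK}{dt}\Big|_{\rm black\ hole\ side}\le C\,\sigma\alpha^5D^{3/2}\cdot n^2D\qquad\text{whenever }{\cal E}\le n^2D. \label{inner}
\end{equation}

\subsection{Bounds on the lifetime}

For both families, Eqs.\,(\ref{coer0}), (\ref{outer}) and (\ref{collarS}) give, at all times,
\begin{equation}
K+{\cal G}\ge\tfrac12{\cal E}-Cn^2. \label{coer}
\end{equation}
Take $\delta$--prepared data, and in the spherical case choose $n^2D=5\delta{\cal G}$, so that $D\asymp\delta n^2$. Since $\beta=0$ on ${\cal C}$, initially $K+{\cal G}\le\delta{\cal G}$. As long as $K+{\cal G}\le2\delta{\cal G}$, Eq.\,(\ref{coer}) implies ${\cal E}\le5\delta{\cal G}$, because $\delta{\cal G}\ge cn^2\ln n$. Equations (\ref{mono}), (\ref{outer}) and (\ref{inner}) then give $dK/dt\le\Gamma\delta{\cal G}$, with
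\begin{equation}
\Gamma=He^{-2n(S_\Lambda-\varepsilon)}+
\begin{cases}
C\,(\delta n^2)^{3/2}\,\sigma\alpha^5 & \text{for spherical clouds},\\[2pt]
He^{-2n(S_M-\varepsilon)} & \text{for rotating clouds}.
\end{cases} \label{rate}
\end{equation}
By continuity these bounds persist up to $t=1/\Gamma$. During that time $\Delta\le2{\cal E}/{\cal G}\le10\delta$.

The number $N(t)$ of particles in the shell is controlled as well. It is given by
\[
\lambda N=2\omega\int_{\cal C}|u|^2-2\im\int_{\cal C}\bar uR.
\]
Here $\big|\int_{\cal C}(|u|^2-\rho)\big|\le C\sqrt X\le C\sqrt\delta\,n^2$, and the last term is at most $C\sqrt\delta\,n^3\le C\sqrt\delta\,\omega n^2$ in modulus. We have proved the following.

\medskip
\noindent\textbf{Result 1.} \emph{Fix $\varepsilon>0$ and the parameters of either family. Let $n$ be large and $n^{-2}\ln n\le\delta\le1$. For spherical clouds assume also that $\alpha^4\delta n^2\le c$. Then every solution of Eq.\,(\ref{KG}) with $\delta$--prepared data satisfies}
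\begin{equation}
\Delta(t)\le10\,\delta,\qquad \Big|\frac{N(t)}{N_{\rm TF}}-1\Big|\le C\sqrt\delta,\qquad 0\le t\le\frac1\Gamma,
\end{equation}
\emph{with $\Gamma$ given by Eq.\,(\ref{rate}). In particular $\tau\ge1/\Gamma$.}
\medskip

The choice $\delta=Cn^{-2}\ln n$ justifies the Thomas--Fermi approximation, with a relative root mean square error $O(\sqrt{\ln n}/n)$. For this choice the spherical absorption term in Eq.\,(\ref{rate}) is $C(\ln n)^{3/2}\sigma\alpha^5$. Up to the logarithm, this is the order of the decay rate of the free ground state \cite{Detweiler,Pachon}.

Let us now bound the lifetime from above. We assume that the cosmological barrier is the weaker one, in the sense that
\begin{equation}
S_\Lambda<S_M\quad\text{(rotating clouds)},\qquad\qquad \alpha\le e^{-nS_\Lambda}\quad\text{(spherical clouds)}. \label{dom}
\end{equation}
The first condition holds for the examples of Sec.\,II, since $S_\Lambda\to0$ as $\mu$ approaches the outer maximum of $p$. The idea is to apply the balance law to the same solution at a slightly lower frequency. The edge of the cloud then lies inside the barrier, where the quartic term forces $K$ to decrease.

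Fix $\tilde\mu<\mu$, and mark with a tilde all the quantities constructed from it. Then $\tilde r_3<r_3$. We take $\tilde\mu$ so close to $\mu$ that it belongs to the same family and $\tilde S_\Lambda<S_\Lambda+\varepsilon/2$. We also require $\tilde S_\Lambda<\tilde S_M$ for rotating clouds, and $2\tilde S_\Lambda<3S_\Lambda$ for spherical ones. We choose $d$ with $\tilde r_3+3d<r_3$, and put $\beta_*=\tilde\beta(\tilde r_3+3d)$. Since $\tilde f\le p-\tilde\mu$, Eq.\,(\ref{size}) gives
\begin{equation}
\beta_*\ge cHe^{-2n\tilde S_\Lambda},\qquad \tilde\beta(\tilde r_+)\le e^{-cn}\beta_*. \label{bstar}
\end{equation}

On the support of the data, $\tilde\omega\tilde\beta$, $\tilde\beta'$ and $\tilde\beta''$ are exponentially small. Moreover, $|\omega-\tilde\omega|\le Cn$, $\omega^2-\tilde\omega^2\le Cn^2$, and initially $\int|u|^2\le Cn^2$. Equations (\ref{K}) and (\ref{excess}) then give $\tilde K(0)\le Cn^4$, independently of the choice of the inner collar. By Eq.\,(\ref{coer}) there is a constant $C_1$ such that $\tilde{\cal E}\le C_1n^4$ as long as $\tilde K\le\tilde K(0)+1$. In the spherical case we choose $\tilde D=C_1n^2$, which is allowed by (\ref{dom}).

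While this bound holds and $t<\tau$, we estimate the terms in Eq.\,(\ref{mono}) as follows.
\begin{itemize}
\item In the layer $\tilde r_3+3d\le r\le r_3$ the original profile has $\int g\rho^2\ge cn^4$. If $\delta$ is below a constant $\delta_0$, the inequality $X\le20\delta{\cal G}$ implies $\int g|u|^4\ge cn^4$ in this layer. Since $-g'\ge cg$ there, the quartic term contributes at most $-cn^4\beta_*$.
\item The outer collar contributes at most $Cn^5\tilde\beta(\tilde r_+)$, which is $o(\beta_*)$ by Eq.\,(\ref{bstar}).
\item For rotating clouds the inner collar contributes $o(\beta_*)$. This follows from its version of Eq.\,(\ref{outer}), applied with a tolerance smaller than $\tilde S_M-\tilde S_\Lambda$.
\item For spherical clouds Eq.\,(\ref{inner}) bounds the black hole side by $Cn^{10}H\alpha^3\le Cn^{10}He^{-3nS_\Lambda}$, which is again $o(\beta_*)$.
\end{itemize}
All the other terms are nonpositive, so that $d\tilde K/dt\le-\beta_*$ for large $n$. In particular, the condition $\tilde K\le\tilde K(0)+1$ persists up to the time $\tau$. But $\tilde K\ge-Cn^4$ by Eq.\,(\ref{coer}). Therefore $\tau\le Cn^4/\beta_*\le H^{-1}e^{2n(S_\Lambda+\varepsilon)}$.

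Under (\ref{dom}) the first term of Eq.\,(\ref{rate}) dominates, so Result 1, applied with $\varepsilon/2$, supplies the matching lower bound.

\medskip
\noindent\textbf{Result 2.} \emph{Fix the parameters of either family and assume (\ref{dom}). For every $\varepsilon>0$ there is $\delta_0>0$ such that, for large $n$ and $n^{-2}\ln n\le\delta\le\delta_0$, every solution with $\delta$--prepared data has a lifetime in the range}
\begin{equation}
H^{-1}e^{2n(S_\Lambda-\varepsilon)}\ \le\ \tau\ \le\ H^{-1}e^{2n(S_\Lambda+\varepsilon)}. \label{sharp}
\end{equation}
\medskip

Thus the exponent is that of a single particle tunneling at the chemical potential of the cloud. This is the rule used in WKB treatments of laboratory condensates \cite{Carr}, obtained here from the nonlinear evolution.

\subsection{Comments on the critical number of particles}

The critical number proposed in \cite{CELM} was modeled on the collapse of attractive condensates. For $\lambda>0$, however, the effective coupling $\lambda F$ is positive throughout the static region. What limits the cloud is instead the depth of the trap.

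For a spherical cloud $\mu=-2/r_3-r_3^2$, and to leading order in $n$
\[
N_{\rm TF}=\frac{8\pi\sigma n^2}{\lambda}\int_0^{r_3}(2r+r^4+\mu r^2)\,dr=\frac{8\pi\sigma n^2}{\lambda}\,\frac{5r_3^2-2r_3^5}{15}.
\]
This grows with $r_3$, and $S_\Lambda>0$ precisely when $r_3<1$. Restoring the unit of length, the barrier disappears at
\begin{equation}
N_{\rm cr}=\frac{8\pi}{5}\,\frac{\sigma^3Mr_s^2}{\lambda}=\frac{8\pi}{5}\,\frac{\sigma^3M^{5/3}}{\lambda}\Big(\frac3\Lambda\Big)^{2/3}. \label{Ncr}
\end{equation}
Near this value, write $\mu=-3-\nu$ and $p\simeq-3-3(r-1)^2$. To first order in $\nu$ we find $S_\Lambda=\pi\nu/(2\sqrt3)$ and $1-N_{\rm TF}/N_{\rm cr}=5\nu/3$. The exponent in Eq.\,(\ref{sharp}) therefore vanishes linearly:
\begin{equation}
2nS_\Lambda\simeq\frac{\sqrt3\,\pi}{5}\,\sigma\sqrt{Mr_s}\,\Big(1-\frac{N_{\rm TF}}{N_{\rm cr}}\Big).
\end{equation}
The test field approximation remains consistent up to $N_{\rm cr}$ if $\sigma N_{\rm cr}\ll M$, i.e., if $\lambda\gg\sigma^4r_s^2$.

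\section{Conclusions}

We have shown that the trapped condensate of \cite{CELM}, and its rotating counterpart, describe true solutions of the nonlinear Klein--Gordon equation in the Schwarzschild--de Sitter spacetime. The Thomas--Fermi density and number of particles persist up to the time $1/\Gamma$ of Eq.\,(\ref{rate}), even for excitations of fixed relative size. When the cosmological barrier is the weaker one, the exponent of the lifetime is $2nS_\Lambda$. For spherical clouds it vanishes at the critical number (\ref{Ncr}).

The results have three limitations. First, outside the regime (\ref{dom}) we have proved only the lower bound on the lifetime. We do not expect $S_M$ to be optimal, since it counts only the part of the inner barrier inside the photon sphere. Second, the perturbations must share the symmetry of the cloud, so that nonaxisymmetric instabilities of the torus are not excluded. Third, we have not evaluated the constants, and so we cannot say whether the values $\alpha=0.19$ and $0.24$ used in \cite{CELM} are small enough.

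Finally, the field has been treated classically, and its own gravity and condensation temperature have not been considered. The identities (\ref{K})--(\ref{sq2}) do not use the explicit form of $F$. They are therefore also available for other static black holes, such as the charged ones of \cite{CDLMP}.

\begin{thebibliography}{99}
\bibitem{Hu} W. Hu, R. Barkana and A. Gruzinov, Phys. Rev. Lett. {\bf 85}, 1158 (2000).
\bibitem{Harko} C. G. B\"ohmer and T. Harko, JCAP {\bf 06}, 025 (2007).
\bibitem{Barranco} J. Barranco {\it et al.}, Phys. Rev. Lett. {\bf 109}, 081102 (2012).
\bibitem{Detweiler} S. Detweiler, Phys. Rev. D {\bf 22}, 2323 (1980).
\bibitem{Pachon} L. A. Pach\'on, arXiv:2604.26287.
\bibitem{SRVM} Y. Shlapentokh-Rothman and M. Van de Moortel, arXiv:2401.00048.
\bibitem{NOS} E. Castellanos, C. Escamilla-Rivera, A. Mac\'{\i}as and D. N\'u\~nez, arXiv:1310.3319.
\bibitem{CELM} E. Castellanos, C. Escamilla-Rivera, C. L\"ammerzahl and A. Mac\'{\i}as, arXiv:1512.03118.
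\bibitem{CDLMP} E. Castellanos, J. C. Degollado, C. L\"ammerzahl, A. Mac\'{\i}as and V. Perlick, arXiv:1708.09057.
\bibitem{Aguilar} A. Aguilar-Nieto, V. Jaramillo, J. Barranco, A. Bernal, J. C. Degollado and D. N\'u\~nez, arXiv:2211.10456.
\bibitem{Brax} P. Brax, J. A. R. Cembranos and P. Valageas, Phys. Rev. D {\bf 101}, 023521 (2020).
\bibitem{Guo} S. Guo, L. Wen and X.-X. Zeng, arXiv:2608.02051.
\bibitem{LSY} E. H. Lieb, R. Seiringer and J. Yngvason, Phys. Rev. A {\bf 61}, 043602 (2000).
\bibitem{Carr} L. D. Carr, M. J. Holland and B. A. Malomed, arXiv:cond-mat/0508336.
\bibitem{Schlagheck} P. Schlagheck and T. Paul, arXiv:cond-mat/0402089.
\bibitem{Bambusi} D. Bambusi and A. Sacchetti, arXiv:math-ph/0609083.
\bibitem{GSS} M. Grillakis, J. Shatah and W. Strauss, J. Funct. Anal. {\bf 74}, 160 (1987).
\bibitem{Morawetz} C. S. Morawetz, Proc. R. Soc. London A {\bf 306}, 291 (1968).
\bibitem{Blue} P. Blue and A. Soffer, arXiv:gr-qc/0310091.
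\bibitem{Milne} W. E. Milne, Phys. Rev. {\bf 35}, 863 (1930).
\bibitem{Langer} R. E. Langer, Phys. Rev. {\bf 51}, 669 (1937).
\bibitem{MU} K. Mochizuki and J. Uchiyama, J. Math. Kyoto Univ. {\bf 18}, 377 (1978).
\bibitem{Jorgens} K. J\"orgens, Math. Z. {\bf 77}, 295 (1961).
\bibitem{Nicolas} J.-P. Nicolas, J. Math. Pures Appl. {\bf 74}, 35 (1995).
\bibitem{Stuchlik} Z. Stuchl\'{\i}k, P. Slan\'y and S. Hled\'{\i}k, Astron. Astrophys. {\bf 363}, 425 (2000).
\bibitem{DLMF} F. W. J. Olver {\it et al.} (eds.), {\it NIST Handbook of Mathematical Functions} (Cambridge University Press, 2010), Secs.~9.7, 9.8 and 9.11.
\end{thebibliography}

\end{document}
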